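\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Boundary Harnack in H\"older domains]{A short proof of the Boundary Harnack Principle in H\"older domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Boundary Harnack Principle for divergence form operators in H\"older domains of any exponent $\alpha>0$ by translating the test function in Moser's logarithmic estimate. No capacity, Green's function or separate Carleson estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of the boundary Harnack principle above a H\"older graph. The principle asserts that positive solutions of an elliptic equation which vanish on the same piece of the boundary all decay there at the same rate. For Lipschitz domains see \cite{A,D,W,CFMS}.

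H\"older domains were first treated by probabilistic methods, by Bass and Burdzy \cite{BB} for exponents $\alpha>\frac12$ and by Ba\~nuelos, Bass and Burdzy \cite{BBB} for all $\alpha>0$. Analytic proofs are due to Ferrari \cite{F}, to Aikawa \cite{Ai2} for harmonic functions, and to De Silva and Savin \cite{DS2}, who built on their method from \cite{DS1}. The recent approaches of Hara \cite{H1,H2} concern uniform domains, and a H\"older domain need not be uniform.

We adopt the setting of \cite{DS2}. Fix $\alpha\in(0,1)$ and $g\in C^\alpha(\overline{B}'_1)$ with $g(0)=0$, where $B_1'$ is the unit ball of $\R^{n-1}$. Write
$$h(x):=x_n-g(x'),\qquad \Gamma:=\{h=0\},$$
$$\cC_r:=\{|x'|<r,\ \ 0<h<r\},\qquad U_r:=\{|x'|<r,\ \ h<r\}.$$
Let $Lu=\operatorname{div}(A(x)\nabla u)$, where $A$ is measurable, not necessarily symmetric, and
$$A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|,\qquad \lambda>0.$$
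Vanishing on $\Gamma$ is meant in the $H^1$ sense: $\eta u\in H_0^1(\cC_1)$ for all $\eta\in C_c^\infty(U_1)$.

\begin{thm}[\cite{BBB,DS2}]\label{T1}
If $u,v>0$ solve $Lu=Lv=0$ in $\cC_1$ and vanish on $\Gamma$, then
$$\frac uv\,(x)\le C\,\frac uv\left(\frac12e_n\right)\qquad\text{for all }x\in\cC_{1/2},$$
where $C$ depends only on $n$, $\alpha$, $\|g\|_{C^\alpha}$, $\lambda$ and $\Lambda$.
\end{thm}

The simplest earlier proof known to us is the one in \cite{DS2}. It sorts small cubes according to the capacity of the complement of the domain, proves a lemma for each kind of cube, and propagates a Harnack inequality in measure along stacks of cubes. It then runs two iterations, one for positivity and one for the Carleson estimate, with the weak Harnack inequality iterated inside each of them.

Here the capacity analysis is replaced by one observation. Moser's estimate \cite{M}
$$\|\varphi\nabla\log u\|_{L^2}\le C\|\nabla\varphi\|_{L^2}$$
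holds for every test function $\varphi$, and above a graph \emph{a test function moved upwards is still a test function}. By the fundamental theorem of calculus, $\log u$ near $\Gamma$ is then controlled by its values higher up, where a crude Harnack chain suffices. This yields a growth lemma, and the theorem follows by a single induction.

Several ingredients have a history. The graph property enters \cite{DS2} in a related way, through the monotonicity of capacity in the vertical direction. Bounds for the logarithm of a ground state in terms of the Dirichlet energy, similar in form to Lemma \ref{l1}, are central to the theory of intrinsic ultracontractivity \cite{DaS,B}. Moser's estimate is combined with the truncations $(u-kv)^+$ in \cite{H2}. Our induction runs over all $j\in\Z$. For $j<0$ it is a form of the usual argument for the Carleson estimate \cite{CFMS,DS2}, and for $j>0$ it is a form of the box argument \cite{BB,Ai1}. What we have not found elsewhere is the translation argument and the merging of the two iterations.

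Section 2 contains the logarithmic estimate and the growth lemma, and Section 3 the induction. In Section 4, which is not needed for Theorem \ref{T1}, we show that the same proof covers Dini continuous graphs.

\section{Two estimates}

From now on $u,v$ are as in Theorem \ref{T1}, normalized by $u(\frac12e_n)=v(\frac12e_n)=1$. Constants which depend only on $n,\alpha,\|g\|_{C^\alpha},\lambda,\Lambda$ are called universal and denoted by $c,C$. We write $\|\cdot\|$ for the $L^2$ norm.

We use three classical interior facts. The first is Harnack's inequality: a positive solution in $B_\rho$ is continuous, and its values in $B_{\rho/4}$ are comparable \cite[Theorems 8.20, 8.22]{GT}. The other two are local boundedness \cite[Theorem 8.17]{GT} and Caccioppoli's inequality (test with $\eta^2w$): if $0\le w\in H^1(B_\rho)$ and $Lw\ge0$, then
\begin{equation}\label{sub}
\operatorname*{ess\,sup}_{B_{\rho/4}}w\le C\rho^{-n/2}\|w\|_{L^2(B_{\rho/2})},\qquad
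\|\nabla(\eta w)\|\le C\|w\nabla\eta\|
\end{equation}
for all $\eta\in C_c^\infty(B_\rho)$. We record two standard consequences.

First,
\begin{equation}\label{chain}
|\log u|+|\log v|\le C\,h^{-1/\alpha}\qquad\text{in }\cC_{7/8}.
\end{equation}
Indeed, the vertical segment from $x\in\cC_{7/8}$ to the surface $\{h=\frac12\}$ stays at distance at least $c\,h(x)^{1/\alpha}$ from $\partial\cC_1$. So $C\,h(x)^{-1/\alpha}$ applications of Harnack's inequality bring us to that surface, and $C$ more bring us along it to $\frac12e_n$.

Second, for constants $k,a\ge0$ the function
\begin{equation}\label{w}
w:=(u-kv-a)^+\ \text{ in }\cC_1,\qquad w:=0\ \text{ in }U_1\setminus\cC_1,
\end{equation}
is a subsolution in $U_1$. Indeed, for $0\le\eta\in C_c^\infty(U_1)$ the function $\eta w\in H^1(\cC_1)$ lies between $0$ and $\eta u$, so it belongs to $H_0^1(\cC_1)$. Thus $w\in H^1_{loc}(U_1)$. Testing the equation for $u-kv$ with $\eta\min\{w/\varepsilon,1\}$ gives
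$\int\min\{w/\varepsilon,1\}\,A\nabla w\cdot\nabla\eta\le0$, and we let $\varepsilon\to0$. Taking $k=a=0$, we see from \eqref{sub} that $u$ is bounded in $\cC_{3/4}$. The size of this bound will play no role.

The first lemma is the key estimate.

\begin{lem}\label{l1}
For all $\varphi\in H_0^1(\cC_{3/4})$ and $0<t\le\frac18$,
$$\|\varphi\log u\|\le C\,t\,\|\nabla\varphi\|+C\,t^{-1/\alpha}\|\varphi\|.$$
The same holds for $v$.
\end{lem}

The second lemma says that $w$ grows quickly if it is positive only where $u$ is very large or $v$ is very small. It involves the radii
$$\rho_m:=m^{-1-\alpha/4},$$
whose essential property is that $\sum_m\rho_m<\infty$.

\begin{lem}\label{l2}
There is a universal $m_0$ with the following property. Let $w$ be as in \eqref{w}, and let $m\ge m_0$, $x_0\in\cC_{3/4}$ and $B:=B_{\rho_m}(x_0)\subset U_{3/4}$. If
\begin{equation}\label{alt}
u\ge2^m\quad\text{or}\quad v\le2^{-m}\qquad\text{at each point of }B\cap\{w>0\},
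\end{equation}
then
$$w(x_0)\le\frac18\,\sup_Bw.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{l1}]
Let $f:=\log u\in H^1_{loc}(\cC_1)$. For $\psi\in C_c^\infty(\cC_1)$, testing $Lu=0$ with $\psi^2/u$ gives
$\int\psi^2A\nabla f\cdot\nabla f=2\int\psi\,A\nabla f\cdot\nabla\psi$. Hence we have Moser's estimate
\begin{equation}\label{moser}
\|\psi\nabla f\|\le\frac{2\Lambda}{\lambda}\,\|\nabla\psi\|.
\end{equation}
By density and Fatou's lemma we may assume $\varphi\in C_c^\infty(\cC_{3/4})$. For $0\le s\le t$ the translate $\psi=\varphi(\cdot-se_n)$ belongs to $C_c^\infty(\cC_{7/8})$, so \eqref{moser} and a change of variables give
$$\|\varphi\,\nabla f(\cdot+se_n)\|\le C\|\nabla\varphi\|.$$
For a.e.\ $x\in\cC_{3/4}$,
$$f(x)=f(x+te_n)-\int_0^t\partial_nf(x+se_n)\,ds,$$
and $|f(x+te_n)|\le Ct^{-1/\alpha}$ by \eqref{chain}. Multiply this identity by $\varphi$, take $L^2$ norms, and use Minkowski's inequality.
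\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Write $\rho=\rho_m$ and $M=\sup_Bw$. Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, $\eta=1$ in $B_{\rho/2}(x_0)$ and $|\nabla\eta|\le C/\rho$. Then $\varphi:=\eta w\in H_0^1(\cC_{3/4})$, and by \eqref{sub}
$$w(x_0)\le C\rho^{-n/2}\|\varphi\|,\qquad \|\varphi\|+\rho\|\nabla\varphi\|\le C\rho^{n/2}M.$$
By \eqref{alt} and Lemma \ref{l1},
$$m\log2\;\|\varphi\|\le\|\varphi\log u\|+\|\varphi\log v\|\le C\left(\frac t\rho+t^{-1/\alpha}\right)\rho^{n/2}M.$$
Therefore
\begin{equation}\label{gr}
w(x_0)\le\frac Cm\left(\frac t\rho+t^{-1/\alpha}\right)M.
\end{equation}
We choose $t=m^{-\alpha/2}$, which is at most $\frac18$ for $m$ large. The right side becomes $C(m^{-\alpha/4}+m^{-1/2})M$, and this is at most $M/8$ for $m$ large.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We prove a sequence of inequalities $u\le kv+a$. Each step divides $a$ by $4$, at the price of a summable increase in $k$ and a summable loss in the width of the domain.

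\medskip

\textit{Step 1.} [Choice of constants] For a large integer $N\ge m_0$ and all $j\in\Z$, set
$$m_j:=\max\{N,|j|\},\qquad k_j:=4^N+8\sum_{i<j}2^{-|i|},\qquad r_j:=\frac34-\sum_{i<j}\rho_{m_i},$$
$$D_j:=\cC_{3/4}\cap\{|x'|<r_j\}.$$
Then $4^N<k_j<4^N+24$, and
\begin{equation}\label{sum}
\sum_{i\in\Z}\rho_{m_i}=(2N+1)\rho_N+2\sum_{m>N}\rho_m\ \longrightarrow\ 0\qquad\text{as }N\to\infty.
\end{equation}
Using \eqref{sum}, the continuity of $g$ and \eqref{chain} respectively, we fix a universal $N$ so that
\begin{enumerate}
\item[(a)] $\cC_{1/2}\subset D_j$ for all $j$;
\item[(b)] $|h(x)-h(y)|\le\frac14$ whenever $|x-y|\le\rho_N$;
\item[(c)] $u\le4^Nv$ in $\cC_{3/4}\cap\{h\ge\frac12\}$.
\end{enumerate}

\medskip

\textit{Step 2.} [Induction] We claim that for every $j\in\Z$,
\begin{equation}\label{claim}
u\le k_jv+8\cdot4^{-j}\qquad\text{in }D_j.
\end{equation}
Since $u$ is bounded in $\cC_{3/4}$, this holds for all sufficiently negative $j$. Assume it holds for some $j$, and let $x_0\in D_{j+1}$. To obtain \eqref{claim} for $j+1$ at $x_0$ we must show that
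$$w(x_0)\le4^{-j},\qquad\text{where}\quad w:=(u-k_{j+1}v-4^{-j})^+$$
is extended by zero as in \eqref{w}.

If $h(x_0)\ge\frac12$, then $w(x_0)=0$ by (c). Otherwise let $B$ be the ball centered at $x_0$ of radius $\rho_{m_j}=r_j-r_{j+1}$. By (b) we have $B\subset U_{3/4}$ and $B\cap\cC_1\subset D_j$. Hence at each point of $B\cap\{w>0\}$,
$$k_{j+1}v+4^{-j}<u\le k_jv+8\cdot4^{-j}.$$
This gives $\sup_Bw\le8\cdot4^{-j}$. It also gives \eqref{alt} with $m=m_j$:
\begin{itemize}
\item if $j\le-N$, then $u>4^{-j}\ge2^{m_j}$;
\item if $|j|<N$, then $u>4^Nv$, so $u\ge2^N$ or $v\le2^{-N}$;
\item if $j\ge N$, then $8\cdot2^{-j}v=(k_{j+1}-k_j)v\le8\cdot4^{-j}$, so $v\le2^{-m_j}$.
\end{itemize}
Lemma \ref{l2} now yields $w(x_0)\le4^{-j}$, and the claim is proved.

Letting $j\to+\infty$ in \eqref{claim} and using (a), we obtain $u\le(4^N+24)\,v$ in $\cC_{1/2}$.
\qed

\section{An extension}

Counting the balls in \eqref{chain} more carefully, we can weaken the H\"older condition to a Dini condition. For harmonic functions, results of this type are due to Aikawa \cite{Ai2}; see \cite{Ai3} for their sharpness.

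\begin{thm}\label{T2}
Suppose that $|g(x')-g(y')|\le\omega(|x'-y'|)$, where $\omega$ is nondecreasing and
$$\int_0^1\frac{\omega(r)}r\,dr<\infty.$$
Then the conclusion of Theorem \ref{T1} holds, with $C$ depending only on $n$, $\omega$, $\lambda$ and $\Lambda$.
\end{thm}

\begin{proof}
Constants now depend on $n,\omega,\lambda,\Lambda$. The function $\sigma(r):=r+\omega(r)$ is a modulus of continuity for $h$. Fix $R>0$ with $\sigma(R)\le\frac18$, and set
$$H(\rho):=\int_\rho^1\frac{\sigma(r)}{r^2}\,dr,\qquad 0<\rho\le1.$$
Then $H$ decreases continuously from $+\infty$ to $0$, and $\int_0^1H=\int_0^1\sigma(r)r^{-1}dr<\infty$. For $\rho\le R$ we have $1\le\sigma(\rho)/\rho\le2H(\rho)$, and in place of \eqref{chain},
\begin{equation}\label{chain2}
|\log u|+|\log v|\le CH(\rho)\qquad\text{in }\cC_{7/8}\cap\{h\ge\sigma(\rho)\}.
\end{equation}
To see this, note that $B_r(y)\subset\cC_1$ whenever $r\le R$, $y\in\cC_{7/8}$ and $h(y)\ge\sigma(r)$. So for $2r\le R$, Harnack's inequality bounds the oscillation of $\log u$ and $\log v$ along a vertical segment, between the heights $\sigma(r)$ and $\sigma(2r)$, by
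$$C\,\frac{\sigma(2r)}r\le4C\int_{2r}^{4r}\frac{\sigma(s)}{s^2}\,ds.$$
We add these bounds for $r=\rho,2\rho,4\rho,\dots$ as long as $2r\le R$. The sum is at most $CH(\rho)$, and we end in the region $\{h\ge\sigma(R/2)\}$, where a Harnack chain of bounded length gives $|\log u|+|\log v|\le C$. This proves \eqref{chain2}.

The proof of Lemma \ref{l1}, with $t=\sigma(\rho)$ and \eqref{chain2}, gives
$$\|\varphi\log u\|+\|\varphi\log v\|\le CH(\rho)\big(\rho\|\nabla\varphi\|+\|\varphi\|\big),$$
so \eqref{gr} becomes $w(x_0)\le C_1H(\rho)M/m$. Thus Lemma \ref{l2} holds with $\rho_m$ defined by $8C_1H(\rho_m)=m$, and with $m_0$ such that $\rho_{m_0}\le R$. These radii decrease, and
$$\sum_{m\ge1}\rho_m=\sum_{m\ge1}\big|\{8C_1H\ge m\}\big|\le8C_1\int_0^1H<\infty.$$
Hence \eqref{sum} holds, and Section 3 applies with \eqref{chain2} in place of \eqref{chain}.
\end{proof}

\end{document}
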